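\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}
\title{Logarithmic singularities and the conformal Hodge problem of Branson and Gover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed conformal manifold of even dimension $n\geq 4$, Branson and Gover defined conformally harmonic $m$-forms for $m\leq n/2$ and asked whether they compute de Rham cohomology. We prove two results. First, on every closed manifold and for an open dense set of conformal structures, each cohomology class has exactly one conformally harmonic representative. The same argument shows that the GJMS operators of order at most $n$ generically have the smallest possible null spaces, and that a generic conformal class contains a metric of constant $Q$-curvature. Second, genericity is needed even for existence: for all $1\leq m<n/2$ the $n$-torus carries a conformal structure with a class of degree $m$ that has no conformally harmonic representative. Both results come from computing the singularity of the Schwartz kernel of a nonlocal second variation operator.
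\end{abstract}

\maketitle

\section*{Introduction}
The harmonic forms of a closed Riemannian manifold $(M^n,g)$ are conformally invariant in degree $\frac n2$, but in general not in the degrees $1\leq m<\frac n2$. For $n$ even, Branson--Gover~\cite{BG} found an invariant substitute. They constructed operators $Q_m$ of order $n-2m$ on closed $m$-forms such that $L_{m-1}=\delta Q_md$ and
\[
\cH^m=\{F\in\Omega^m(M);\ dF=0,\ \delta Q_mF=0\}
\]
are conformally invariant. The space $\cH^m$ of \emph{conformally harmonic forms} is finite dimensional and maps to $H^m(M,\R)$. Up to a constant, $L_0$ is the critical operator of Graham--Jenne--Mason--Sparling~\cite{GJMS}. In dimension $4$ this theory goes back to Eastwood--Singer~\cite{ES}.

The map $\cH^m\to H^m(M,\R)$ is not always injective, since the Paneitz operator can have nonconstant null functions~\cite{ES}. Two questions are left by~\cite{BG}: whether the map is an isomorphism for generic conformal structures, and whether it is always onto. We refer to the survey of Case--Gover~\cite[Conjecture~3.3]{CG} for a recent discussion of this problem. The cases recorded there as known are conformally Einstein manifolds (Gover--\v Silhan~\cite{GS}) and manifolds on which $Q_m$ is nonnegative on closed forms (Aubry--Guillarmou~\cite{AG}).

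In this paper we answer both questions in all even dimensions and all degrees. The first answer is positive (Theorem~\ref{thm:generic}): on any closed manifold the map is an isomorphism for an open dense set of metrics. The second is negative (Theorem~\ref{thm:counter}): for each $1\leq m<\frac n2$ there is a metric on $\T^n$ for which the map is not onto.

The method also applies to the GJMS operators $P_k$, whose null spaces were studied by Canzani--Gover--Jakobson--Ponge~\cite{CGJP}. The generic invertibility of the Yamabe operator $P_1$ is due to Gover--Hassannezhad--Jakobson--Levitin~\cite{GHJL}. We prove it for all $k<\frac n2$, in even and odd dimension (Theorem~\ref{thm:GJMS}). We also show that the hypotheses of the existence theorems of Djadli--Malchiodi~\cite{DM} and Ndiaye~\cite{Nd} for constant $Q$-curvature metrics hold generically (Theorem~\ref{thm:Q}).

As in Ponge~\cite{Po}, the logarithmic singularity of the kernel of a naturally defined pseudodifferential operator is a local invariant, even when the operator involves a Green operator. Invariant theory then determines it up to constants, and these can be computed on a model. Such a singularity appears in our proof, which has three steps.

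In the first step we consider a metric at which the nullity is locally minimal, as is customary in genericity arguments (see, e.g.,~\cite{Ma}). The first variation of the metric gives there a nonlinear equation of high order, from which we draw no conclusion. We use instead the second variation. It attaches to each exact form $F\in\cH^m$ a pseudodifferential operator $H_F$ on symmetric $2$-tensors, and this operator must vanish.

In the second step we compose $H_F$ with an auxiliary operator so as to reach the order $-n$. The trace of the resulting logarithmic singularity is then $\gamma_{n,m}|F|^2dv_g$, where $\gamma_{n,m}$ is a universal constant.

In the third step we compute $\gamma_{n,m}$ on a flat torus from the Poincar\'e metric of Fefferman--Graham (compare~\cite{Mt} for the second variation of the total $Q$-curvature). It is nonzero unless $(n,m)$ is $(14,1)$ or $(16,2)$, and these two cases are settled by the same computation. Hence $F=0$.

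The computation also shows that the symbol of $H_F$ has no definite sign. A small and rapid oscillation of the metric can therefore act as a negative potential, and this produces the counterexamples.

The paper is organized as follows. In Section~\ref{sec:background} we recall the facts we need on logarithmic singularities and on the Branson--Gover and GJMS operators. In Section~\ref{sec:variation} we introduce $H_F$. In Section~\ref{sec:model} we compute its symbol, and in Section~\ref{sec:log} its logarithmic singularity. The genericity results are proved in Section~\ref{sec:generic} and the counterexamples are constructed in Section~\ref{sec:counter}.

\section{Logarithmic Singularities and Conformally Harmonic Forms}\label{sec:background}
Throughout the paper $M^n$ is closed and connected, and metrics carry the $C^\infty$ topology. We denote by $(\cdot,\cdot)$ the $L^2$ product and by $\delta$ the adjoint of $d$. Laplacians are nonnegative. The coefficient of $r^j$ in a power series $a$ is written $[r^j]a$, and a prime stands for $\partial_r$. A natural expression has \emph{weight} $w$ when, in local coordinates, it is a polynomial in $g^{-1}$ and in the jets of $g$ and of its arguments, with exactly $w$ derivatives in each monomial.

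\subsection{Logarithmic singularities}
Let $B$ be a classical pseudodifferential operator of order $-n$ on a vector bundle over $M$. Near the diagonal its Schwartz kernel equals $-c_B(x)\log|x-y|+\mathrm{O}(1)$, where $c_B$ is the globally defined endomorphism-valued density
\begin{equation}\label{eq:cB}
c_B(x)=(2\pi)^{-n}\Big(\int_{|\xi|_g=1}\sigma_{-n}(B)(x,\xi)\,d\xi\Big)dv_g(x).
\end{equation}
Its trace is the noncommutative residue density of Wodzicki and Guillemin (see~\cite{CM} and~\cite[Sect.~1]{Po}).

\subsection{The Branson--Gover operators}
By~\cite{FG} there is a polynomial $g_r=\sum_{2j<n}r^{2j}g_{(j)}$, with $g_{(0)}=g$ and $g_{(j)}$ natural of weight $2j$, such that the Poincar\'e metric $g_+=r^{-2}(dr^2+g_r)$ satisfies
\begin{equation}\label{eq:Einstein}
\Ric(g_+)+ng_+=\mathrm{O}(r^{n-2})
\end{equation}
in the coordinates $(r,x)$.

Let $n$ be even, let $1\leq m\leq\frac n2$, and set $p=\frac n2-m$. Given a closed $m$-form $F$ and a polynomial $\psi=\sum_{j=0}^pr^{2j}\psi_j$ with coefficients in $\Omega^{m-1}(M)$, we set
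\begin{equation}\label{eq:Lagrangian}
\cL_g(F,\psi)=[r^{2p}]\int_M\big(|F+d\psi|^2_{g_r}+|\psi'|^2_{g_r}\big)dv_{g_r}.
\end{equation}
This is the coefficient of the logarithmic divergence of the energy of $F+d\psi+dr\wedge\psi'$ for $g_+$.

Define $\mu_r$ by $\langle\alpha,\beta\rangle_{g_r}dv_{g_r}=\langle\mu_r\alpha,\beta\rangle_gdv_g$. Taking $[r^{2p}]$ amounts to taking a residue against $r^{-2p-1}dr$, so we may integrate by parts in $r$. The derivative of~\eqref{eq:Lagrangian} with respect to $\psi$ in a direction $\eta$ is thus $2[r^{2p}](\cD,\eta)$, where
\begin{equation}\label{eq:D}
\cD=\delta\big(\mu_r(F+d\psi)\big)-r^{2p+1}\big(r^{-2p-1}\mu_r\psi'\big)'.
\end{equation}
The coefficient $[r^{2j-2}]\cD$ is the sum of $4j(p+1-j)\psi_j$ and of terms involving only $F,\psi_0,\dots,\psi_{j-1}$. Hence there is a unique $\psi$ with $\psi_0=0$ which is stationary with respect to $\psi_1,\dots,\psi_p$, and each $\psi_j$ is a natural expression of weight $2j-1$ in $F$. For this $\psi$ we define
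\[
\cE_g(F)=\cL_g(F,\psi),\qquad KF=[r^{2p}]\cD,\qquad L=Kd.
\]
Then $\cE_g$ is a quadratic form on closed $m$-forms whose integrand has weight $2p$, and $K$ has weight $2p+1$. We use the same letter for a quadratic form and its polarization. Varying $\psi_0$ gives
\begin{equation}\label{eq:polar}
\cE_g(F,d\eta)=(KF,\eta)\qquad\forall\eta\in\Omega^{m-1}(M).
\end{equation}
In particular $L$ is selfadjoint, and $KF$ is orthogonal to closed forms. For a flat metric the recursion gives
\begin{equation}\label{eq:flatK}
KF=c_p\,\delta(d\delta)^pF,\qquad c_p=(-1)^p4^{-p}(p!)^{-2}.
\end{equation}

The equation $\cD=0$ is the tangential part of Maxwell's equation for $g_+$. For $F=d\phi$ it is solved at order $r^{2p}$ by adding $(2p+2)^{-1}r^{2p+2}\log r\,L\phi$ to $\psi$. Aubry--Guillarmou~\cite{AG} proved that $L_{m-1}\phi$ is, up to a nonzero constant, the coefficient of $r^{2p+2}\log r$ in the tangential part of the coclosed harmonic extension of $\phi$. That extension solves Maxwell's equation, and removing its $dr$-component by an exact form does not change this coefficient. Thus $L$ is a nonzero multiple of $L_{m-1}$. Since closed forms are locally exact, $K$ is a nonzero multiple of $\delta Q_m$, and so $\cH^m=\ker d\cap\ker K$.

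By~\eqref{eq:flatK} the selfadjoint operator
\[
\Box=L+c_p(d\delta)^{p+1}
\]
on $\Omega^{m-1}(M)$ has principal symbol $c_p|\xi|^{2p+2}$. Its two summands have orthogonal ranges, so $\ker\Box=\ker L\cap\ker\delta$ and $\ker L=\ker\Box\oplus\operatorname{im}d$. Let $G$ be the Green operator of $\Box$, i.e., its inverse on $(\ker\Box)^\perp$ extended by zero. Then
\begin{equation}\label{eq:LG}
LG\chi=\chi\qquad\text{if $\delta\chi=0$ and $\chi\perp\ker\Box$},
\end{equation}
because $LG\chi-\chi$ is both exact and coclosed. This applies in particular when $\chi\in\operatorname{im}L$.

\begin{lemma}\label{lem:Hodge}
1) If $\ker L=\ker d$, then $\cH^m\to H^m(M,\R)$ is an isomorphism.

2) If $L\phi=0$ and $F$ is a closed form with $\cE_g(F,d\phi)\neq0$, then the class of $F$ has no representative in $\cH^m$.
\end{lemma}
\begin{proof}
Assume $\ker L=\ker d$. If $d\phi\in\cH^m$, then $L\phi=0$, so $d\phi=0$. If $F$ is closed, then $KF$ is coclosed and orthogonal to $\ker\Box$, so $F-dGKF\in\cH^m$ by~\eqref{eq:LG}. This proves the first part. For the second part, \eqref{eq:polar} gives $(K(F+d\eta),\phi)=\cE_g(F,d\phi)\neq0$ for every $\eta$.
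\end{proof}

For $m=\frac n2$ we have $L=\delta d$, so $\ker L=\ker d$ for every metric. From now on we assume $p\geq1$.

\subsection{The GJMS operators}
Let $n\geq3$ be arbitrary and let $1\leq k<\frac n2$. The operator $P_k$ is selfadjoint and natural of weight $2k$, with leading part $\Delta^k$. We use its description by Graham--Zworski~\cite{GZ}. Given $u\in C^\infty(M)$, there is a unique polynomial $y=u+r^2y_1+\dots+r^{2k-2}y_{k-1}$ such that
\begin{equation}\label{eq:GZ}
y''+\Big(\frac{1-2k}{r}+U'\Big)y'-\Delta_{g_r}y+\Big(\frac n2-k\Big)\frac{U'}{r}\,y=\mathrm{O}(r^{2k-2}),
\end{equation}
where $U=\log(dv_{g_r}/dv_g)$. The coefficient of $r^{2k-2}$ on the left is a nonzero universal multiple of $P_ku$. Equation~\eqref{eq:GZ} is the equation $(\Delta_{g_+}-\frac{n^2}4+k^2)(r^{n/2-k}y)=\mathrm{O}(r^{n/2+k})$ written out.

We treat $P_k$ together with the operators on forms, and refer to it as the \emph{scalar case}. In that case $F$ is a function, $d$ is replaced by the identity, $K=L=\Box=P_k$, $\cE_g(F)=(P_kF,F)$, and $p=k$.

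\section{The Second Variation as a Pseudodifferential Operator}\label{sec:variation}
In this section we show that a null vector which survives all small changes of the metric forces a certain pseudodifferential operator to vanish.

Fix $g$ and a closed form $F$. For a symmetric $2$-tensor $h$, define a differential operator $S_F$ and a selfadjoint differential operator $T_F$ by
\[
[s^1]\,\cE_{g+sh}(F,d\eta)=(S_Fh,\eta),\qquad[s^2]\,\cE_{g+sh}(F)=(T_Fh,h).
\]

\begin{definition}
The second variation operator of $F$ is $H_F=T_F-S_F^*GS_F$.
\end{definition}

\begin{proposition}\label{prop:vanish}
Suppose that $\dim\ker\Box$ is constant in a neighborhood of $g$. Then $H_{d\phi}=0$ for every $\phi\in\ker L$.
\end{proposition}
\begin{proof}
We may assume $\phi\in\ker\Box$. Set $F=d\phi$ and fix $h$. The Riesz projection of $\Box_{g+sh}$ for a small circle about $0$ is smooth in $s$ and has constant rank. By hypothesis its range is $\ker\Box_{g+sh}$ for small $s$. Applying it to $\phi$ gives a smooth family $\phi_s=\phi+s\dot\phi+\mathrm{O}(s^2)$ with
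\[
\cE_{g+sh}(d\phi_s,d\eta)=0\qquad\forall\eta.
\]
The coefficient of $s$ gives $S_Fh=-L\dot\phi$. Since $L\phi=0$, the coefficient of $s^2$ for $\eta=\phi$ gives $(T_Fh,h)+(S_Fh,\dot\phi)=0$. By~\eqref{eq:LG},
\[
(S_Fh,\dot\phi)=(LGS_Fh,\dot\phi)=(GS_Fh,L\dot\phi)=-(GS_Fh,S_Fh).
\]
Thus $(H_Fh,h)=0$ for all $h$, and $H_F$ is selfadjoint.
\end{proof}

\begin{proposition}\label{prop:local}
The operator $H_F$ is pseudodifferential of order at most $2p$. In an orthonormal frame at $x$, its symbol of degree $2p$ equals $\sigma(F(x),\xi)$, where $\sigma(F,\xi)$ is the symbol for the constant form $F$ on a flat torus. The symbol $\sigma$ is quadratic in $F$, even in $\xi$, and $O(n)$-equivariant.
\end{proposition}
\begin{proof}
As the integrand of $\cE_g$ has weight $2p$, the order of $T_F$ is at most $2p$. Its symbol of that degree comes from the monomials in which every derivative falls on $h$, so it involves only the values $g(x)$ and $F(x)$. The same holds for the symbol of $S_F$ of degree $2p+1$ (of degree $2p$ in the scalar case). The principal symbol of $G$ is a universal multiple of $|\xi|^{-2p-2}$ (of $|\xi|^{-2p}$ in the scalar case). The result follows from the product rule for principal symbols and from naturality.
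\end{proof}

On a flat torus with $F$ constant, all these operators are translation invariant and homogeneous. There $H_F$ acts on each nonzero frequency $\xi$ exactly as $\sigma(F,\xi)$.

\section{The Flat Model}\label{sec:model}
We now compute $\sigma(F,\xi)$ on the space $\mathcal T_\xi$ of trace-free symmetric tensors annihilating $\xi$. After a rotation and a dilation we may assume that $\xi=dx_1$ and that the tensor is $b=\operatorname{diag}(0,b_2,\dots,b_n)$ with $\sum b_i=0$. Set $\beta=\sum b_i^2$ and $x=x_1$. On $\T^n=(\R/2\pi\Z)^n$ consider the metrics
\begin{equation}\label{eq:gs}
g_s=dx^2+\sum_{i\geq2}e^{2sb_i\cos x}dx_i^2=g_0+sh+\mathrm{O}(s^2),\qquad h=2b\cos x.
\end{equation}
They all have the same volume density. A bar will denote the mean value over $\T^n$ of the coefficient of $s^2$.

\subsection{The Poincar\'e metric}
Translations and reflections in $x_2,\dots,x_n$ are isometries of $g_s$. Hence the associated family is diagonal: $g_r=\sum_{a=1}^ne^{2u_a(r,x)}dx_a^2$, and $U=\sum u_a$. Let $f=1+\cdots$ be the even polynomial of degree less than $n$ such that
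\begin{equation}\label{eq:f}
f''-\frac{n-1}{r}f'-f=\mathrm{O}(r^{n-2}),
\end{equation}
and set $A_j=[r^{2j}]f^2$.

\begin{lemma}\label{lem:Poincare}
Modulo $\mathrm{O}(r^n)$ we have $u_1=\mathrm{O}(s^2)$, $U=\mathrm{O}(s^2)$, and $u_i=sb_if\cos x+\mathrm{O}(s^2)$ for $i\geq2$. Moreover, for $2\leq2j<n$ and $i\geq2$ we have $(-1)^jA_j>0$ and
\begin{equation}\label{eq:coeffs}
[r^{2j}]\bar u_i=\frac{\beta A_j}{8(n+1-2j)},\qquad[r^{2j}]\bar U=-\frac{(n-2j)\beta A_j}{8(n+1-2j)}.
\end{equation}
\end{lemma}
\begin{proof}
We use two components of~\eqref{eq:Einstein}. For $i\geq2$, the Ricci curvature of $g_+$ in the direction $\partial_i$ is $\Delta_{g_+}(u_i-\log r)$. The other component is the Gauss equation of the level sets of $r$. Modulo $\mathrm{O}(r^{n-2})$ these read
\begin{gather}
u_i''+\Big(U'-\frac{n-1}{r}\Big)u_i'+e^{-U}\partial_x\big(e^{U-2u_1}\partial_xu_i\big)=\frac{U'}{r},\label{eq:ii}\\
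2(n-1)\frac{U'}{r}=-\Scal(g_r)+(U')^2-\sum_a(u_a')^2.\label{eq:Gauss}
\end{gather}
With $V=U-u_1$ and $\partial=e^{-u_1}\partial_x$ we have
\[
\Scal(g_r)=-2\partial^2V-(\partial V)^2-\sum_{i\geq2}(\partial u_i)^2.
\]

At first order in $s$, equation~\eqref{eq:Gauss} gives $(n-1)U'/r=\partial_x^2V$. Summing~\eqref{eq:ii} over $i$ then gives $V''-(n-1)V'/r=0$. Since $U$ and $V$ vanish at $r=0$, they vanish at first order in $s$, and so does $u_1$. Equation~\eqref{eq:ii} then reduces to~\eqref{eq:f}, which proves the first assertion.

At second order in $s$, taking mean values gives
\begin{equation}\label{eq:second}
\bar u_i''-\frac{n-1}{r}\bar u_i'=\frac{\bar U'}{r},\qquad 4(n-1)\frac{\bar U'}{r}=\beta\big(f^2-(f')^2\big).
\end{equation}
Set $A=f^2$ and $B=(f')^2$. By~\eqref{eq:f},
\[
B'=\frac{2(n-1)}{r}B+A'+\mathrm{O}(r^{n-1}),\qquad A''-\frac{n-1}{r}A'=2A+2B+\mathrm{O}(r^{n-2}).
\]
The first identity gives $[r^{2j}]B=-jA_j/(n-1-j)$ for $2j<n$. The second then gives
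\[
A_j=-\frac{n+1-2j}{j(n-2j)(n-j)}\,A_{j-1},\qquad A_0=1,
\]
so that $(-1)^jA_j>0$. Finally, \eqref{eq:second} yields
\[
[r^{2j}]\bar U=\frac{\beta A_{j-1}}{8j(n-j)},\qquad(2j-n)[r^{2j}]\bar u_i=[r^{2j}]\bar U.
\]
Together with the recursion for $A_j$ this is~\eqref{eq:coeffs}.
\end{proof}

\subsection{The symbol}
Write $F=\sum F_Idx_I$, where $I$ runs over the subsets of $\{1,\dots,n\}$ with $m$ elements, and set $b_I=\sum_{i\in I}b_i$, with $b_1=0$.

\begin{proposition}\label{prop:symbol}
1) For $m$-forms we have
\begin{equation}\label{eq:symbol}
2\langle\sigma(F,dx_1)b,b\rangle=A_p\Big(\sum_{I\not\ni1}(b_I^2-\kappa\beta)F_I^2-\frac{n}{2m}\sum_{I\ni1}(b_I^2-\kappa\beta)F_I^2\Big),
\end{equation}
where $\kappa=m/(4m+2)$. Furthermore,
\begin{equation}\label{eq:direct}
(2\pi)^{-n}[s^2]\,\cE_{g_s}(dx_I)=A_p(b_I^2-\kappa\beta)\qquad\text{if $1\notin I$}.
\end{equation}

2) In the scalar case $\langle\sigma(F,dx_1)b,b\rangle=C_{n,k}\beta F^2$ with $C_{n,k}\neq0$.
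\end{proposition}
\begin{proof}
We have $2\langle\sigma(F,dx_1)b,b\rangle=(2\pi)^{-n}(H_Fh,h)$. As $p\geq1$ and $F$ is constant, $KF=0$ for $g_0$. Also, the first variation of $\cE_g(F)$ at $g_0$ vanishes in every direction, being the integral of a derivative. We may therefore use $g_s$ in place of $g_0+sh$, and we get
\[
[s^2]\,\cE_{g_s}(F+s\,d\eta)=(T_Fh,h)+2(S_Fh,\eta)+(L\eta,\eta).
\]

Consider first the case of forms. The form $S_Fh$ is coclosed and has mean zero. By~\eqref{eq:LG}, the above expression is stationary at $\eta=-GS_Fh$, where it equals $(H_Fh,h)$. For $g_0$ the point $\psi=0$ is stationary for $\cL_{g_0}(F,\cdot)$ in all directions. Hence $(H_Fh,h)$ is a stationary value of the quadratic polynomial
\[
\Phi(\chi)=[s^2]\,\cL_{g_s}(F,s\chi),\qquad\chi=\sum_{j=0}^pr^{2j}\chi_j.
\]
A quadratic polynomial has at most one stationary value. It is therefore enough to find one $\chi$ for which the coefficient of $s$ in~\eqref{eq:D} is $\mathrm{O}(r^{2p+2})$.

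The reflections in the $n$ coordinates preserve $g_s$ and act on the forms $dx_I$ by distinct characters. So there are no cross terms, and we may take $F=dx_I$. The operator $\mu_r$ multiplies $dx_I$ by $\exp(U-2\sum_{a\in I}u_a)$. Since $n-2p=2m$, Lemma~\ref{lem:Poincare} gives
\[
[r^{2p}]\bar u_i=W,\quad[r^{2p}]\bar U=-2mW,\quad[r^{2p}]\bar u_1=-(2m+n-1)W,
\]
where $i\geq2$ and $W=\kappa\beta A_p/(4m)$.

If $1\notin I$, then $\mu_rdx_I$ is coclosed and $\chi=0$ is stationary. We get
\[
(2\pi)^{-n}\Phi(0)=[r^{2p}]\Big(\bar U-2\sum_{i\in I}\bar u_i+b_I^2f^2\Big)=-4mW+b_I^2A_p.
\]
This gives the first sum in~\eqref{eq:symbol}. As $\chi_0=0$, it also gives~\eqref{eq:direct}.

If $I=\{1\}\cup J$, we take $\chi=y(r)\sin x\,dx_J$. The stationarity condition is
\[
Dy:=y''-\frac{2p+1}{r}y'-y=-2b_If+\mathrm{O}(r^{2p+2}).
\]
For $m=1$ we have $b_I=0$, and $y=0$ is a solution. For $m\geq2$, equation~\eqref{eq:f} implies $D(rf'-nf)=2mf+\mathrm{O}(r^{n-2})$, and $n-2\geq2p+2$. In both cases we may take for $y$ the truncation at degree $2p$ of $\frac1mb_I(nf-rf')$, since the term of degree $2p+2$ does not contribute to $[r^{2p}]Dy$. Now
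\[
(2\pi)^{-n}\Phi(\chi)=[r^{2p}]\Big(\bar U-2\sum_{a\in I}\bar u_a+b_I^2f^2-2b_Ify+\tfrac12y^2+\tfrac12(y')^2\Big).
\]
At a stationary point the quadratic part in $y$ is minus one half of the linear part. Moreover, $[r^{2p}]f(nf-rf')=(n-p)A_p$. Thus
\[
(2\pi)^{-n}\Phi(\chi)=2nW+\Big(1-\frac{n-p}{m}\Big)b_I^2A_p=-\frac{n}{2m}A_p(b_I^2-\kappa\beta).
\]
This proves the first part.

In the scalar case take $F=u=1$ in~\eqref{eq:GZ}. As $U=\mathrm{O}(s^2)$, we have $y=1+\mathrm{O}(s^2)$ and $P_k1=\mathrm{O}(s^2)$, so $S_Fh=0$. Apply the bar to the coefficient of $r^{2k-2}$ in~\eqref{eq:GZ}. Only the last term contributes, and it gives $k(n-2k)[r^{2k}]\bar U$. By~\eqref{eq:coeffs} this is a nonzero multiple of $\beta$. The second part follows.
\end{proof}

\section{The Logarithmic Singularity of the Second Variation}\label{sec:log}
We return to an arbitrary $(M,g)$. Let $\Pi_\xi$ be the orthogonal projection onto $\mathcal T_\xi$. Choose a pseudodifferential operator $\Lambda$ on symmetric $2$-tensors with principal symbol $|\xi|^{-n-2p}\Pi_\xi$, so that $H_F\Lambda$ has order $-n$.

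\begin{proposition}\label{prop:log}
We have $\tr c_{H_F\Lambda}=\gamma\,|F|^2dv_g$, where $\gamma$ is a universal constant. In the scalar case $\gamma\neq0$. For $m$-forms,
\begin{equation}\label{eq:gamma}
\gamma=\gamma_{n,m}=\frac{|S^{n-1}|}{(2\pi)^n}\,\frac{(n+1)\,p\,A_p}{4n(n-1)(2m+1)}\,\big(6m^2+9mp+2p-2mp^2\big),
\end{equation}
and $\gamma_{n,m}$ vanishes only for $(n,m)=(14,1)$ and $(n,m)=(16,2)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:cB} and Proposition~\ref{prop:local},
\[
\tr c_{H_F\Lambda}(x)=(2\pi)^{-n}\Big(\int_{S^{n-1}}\tr\big(\sigma(F(x),\xi)\Pi_\xi\big)d\xi\Big)dv_g(x).
\]
The integral is an $O(n)$-invariant quadratic form in $F(x)$, hence a multiple of $|F(x)|^2$. In the scalar case Proposition~\ref{prop:symbol} shows that the multiple is not zero.

For forms we compute $\gamma$ by summing over the basis $\{dx_I\}$. Since $\sum b_i=0$, the average of $b_J^2$ over the subsets $J\subset\{2,\dots,n\}$ with $l$ elements is $\beta\,l(n-1-l)/((n-1)(n-2))$. Using this for $l=m$ and $l=m-1$ in~\eqref{eq:symbol}, we get $\sum_I\langle\sigma(dx_I,dx_1)b,b\rangle=\tau\beta$, where
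\[
2\tau=A_p\binom{n-1}{m}\,p\,\Big(\frac{m+1}{(n-1)(n-2)}-\frac{\kappa}{n-m}\Big).
\]
By equivariance, $\sum_I\Pi_\xi\sigma(dx_I,\xi)\Pi_\xi=\tau\Pi_\xi$ for every unit covector $\xi$. As $\dim\mathcal T_\xi=\frac12(n+1)(n-2)$, it follows that
\[
\binom nm\gamma=(2\pi)^{-n}|S^{n-1}|\,\tfrac12(n+1)(n-2)\,\tau.
\]
Substituting $n=2m+2p$ gives~\eqref{eq:gamma}.

Suppose that $\gamma_{n,m}=0$, i.e., $p(2p-9)=6m+2p/m$. Then $p\geq5$ and $m$ divides $2p$. The right-hand side is convex in $m\in[1,2p]$, so it is at most $12p+1$. Hence $p\leq10$. For $p=5,\dots,10$ the discriminant of $6m^2-p(2p-9)m+2p$ equals $-215$, $36$, $889$, $2752$, $6129$, $11620$. Only the second of these is a square, and it gives $p=6$ with $m=1$ or $m=2$.
\end{proof}

\begin{proposition}\label{prop:detect}
In all cases, $H_F=0$ implies $F=0$.
\end{proposition}
\begin{proof}
If $\gamma\neq0$, this follows from Proposition~\ref{prop:log}. In the two remaining cases, suppose that $F(x)\neq0$. We show that $\sigma(F(x),\cdot)$ is not identically zero.

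If $m=1$, choose the frame so that $F(x)=|F(x)|dx_1$. Then~\eqref{eq:symbol} equals $\frac n2\kappa\beta A_p|F(x)|^2$, which is nonzero for $b\neq0$.

If $(n,m)=(16,2)$, choose the frame so that $F(x)=\sum_{a=1}^8\lambda_adx_{2a-1}\wedge dx_{2a}$, with $\lambda_1^2\leq\frac18|F(x)|^2$. Take $b_3=1$, $b_4=-1$, and all other $b_i$ equal to $0$. Then $b_I=0$ whenever $F_I\neq0$, and~\eqref{eq:symbol} equals $-2\kappa A_p(|F(x)|^2-5\lambda_1^2)\neq0$.
\end{proof}

\section{Generic Conformal Structures}\label{sec:generic}
We can now prove the genericity results. The conditions below are conformally invariant, so the statements hold equally in the space of conformal classes.

\begin{theorem}\label{thm:generic}
Let $M$ be a closed connected manifold of even dimension $n\geq4$. There is an open dense set of metrics on $M$ for which the following hold for all $m=1,\dots,\frac n2$.

1) The null space of $L_{m-1}$ consists exactly of the closed $(m-1)$-forms. In particular, the null space of the critical GJMS operator consists of the constants.

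2) Every class in $H^m(M,\R)$ has exactly one conformally harmonic representative.
\end{theorem}
\begin{proof}
It suffices to treat a fixed $m<\frac n2$. The space $\ker\Box$ contains the harmonic $(m-1)$-forms, and $\ker L=\ker d$ if and only if $\dim\ker\Box$ equals the Betti number $b_{m-1}(M)$. As $\Box$ is elliptic, $\dim\ker\Box$ is an upper semicontinuous function of the metric. The condition $\ker L=\ker d$ is therefore open.

Let $\mathcal U$ be a nonempty open set of metrics, and let $g\in\mathcal U$ minimize $\dim\ker\Box$ on $\mathcal U$. By semicontinuity this dimension is constant near $g$. For any $\phi\in\ker L$, Proposition~\ref{prop:vanish} gives $H_{d\phi}=0$, and Proposition~\ref{prop:detect} then gives $d\phi=0$. Thus the condition is dense. The second part follows from Lemma~\ref{lem:Hodge}.
\end{proof}

\begin{theorem}\label{thm:GJMS}
Let $M$ be a closed connected manifold of dimension $n\geq3$. There is an open dense set of metrics on $M$ for which all the operators $P_k$, $1\leq k<\frac n2$, are invertible.
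\end{theorem}
\begin{proof}
Invertibility is an open condition. If $g$ minimizes $\dim\ker P_k$ on an open set, then the scalar case of Propositions~\ref{prop:vanish} and~\ref{prop:detect} shows that $\ker P_k=0$ at $g$.
\end{proof}

\begin{theorem}\label{thm:Q}
On a closed connected manifold of even dimension $n\geq4$, the conformal classes that contain a metric of constant $Q$-curvature include an open dense set.
\end{theorem}
\begin{proof}
By~\cite{DM} for $n=4$ and~\cite{Nd} in general, such a metric exists under two conditions: $\ker P_{n/2}$ consists of the constants, and $\int_MQ\,dv_g$ is not a positive integer multiple of $(n-1)!\,|S^n|$. The first condition is open and dense by Theorem~\ref{thm:generic}. The second is open, and it is dense provided the total $Q$-curvature is not constant on any nonempty open set of metrics.

By Graham--Hirachi~\cite{GH}, the gradient of the total $Q$-curvature is a nonzero multiple of the obstruction tensor. The leading part of this tensor is, up to sign, $\Delta^{n/2-2}(\nabla^k\nabla_k\mathsf P_{ij}-\nabla_i\nabla_j\mathsf P_k{}^k)$, where $\mathsf P$ is the Schouten tensor. At any metric its linearization therefore has a principal symbol acting on $\mathcal T_\xi$ as a nonzero multiple of $|\xi|^n$. So the obstruction tensor cannot vanish on an open set of metrics.
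\end{proof}

\section{Cohomology Classes with no Conformally Harmonic Representative}\label{sec:counter}
In this last section we use the sign in~\eqref{eq:direct} to show that even the existence part of Theorem~\ref{thm:generic} fails for some metrics.

\begin{theorem}\label{thm:counter}
Let $n\geq4$ be even and let $1\leq m<\frac n2$. There is a smooth metric on $\T^n$ for which the class of $dx_2\wedge\dots\wedge dx_{m+1}$ has no conformally harmonic representative.
\end{theorem}

For a function $\theta=\theta(x_1,x_2)$ on $\T^2$ we consider the metric
\[
g^\theta=dx_1^2+\dots+dx_{n-2}^2+e^{2\theta}dx_{n-1}^2+e^{-2\theta}dx_n^2.
\]
Let $J=\{3,\dots,m+1\}$, which is empty for $m=1$. Note that $m+1\leq n-2$. For a closed $1$-form $\alpha$ on $\T^2$ we set
\[
q^\theta(\alpha)=c_p^{-1}(2\pi)^{2-n}\,\cE_{g^\theta}(\alpha\wedge dx_J).
\]
Since $A_p$ and $c_p$ have the same sign, the number $\rho=2\kappa A_p/c_p$ is positive. We write $\|\cdot\|_p$ for the Sobolev norm of order $p$.

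\begin{lemma}\label{lem:oscillation}
There is a constant symmetric $2\times2$ matrix $w$ with $w_{22}=-1$ and with the following property. Let $V=V(x_2)$ be smooth and positive, and for $N\in\mathbb N$ set $\theta_N=N^{-p}(V/\rho)^{1/2}\cos Nx_1$. Define
\[
q_V(\alpha)=(\Delta^p\alpha,\alpha)+\int_{\T^2}V\,w(\alpha,\alpha).
\]
Then $|q^{\theta_N}(\alpha)-q_V(\alpha)|\leq CN^{-1}\|\alpha\|_p^2$ for all closed $\alpha$. The constant $C$ is uniform when $V$ ranges over a compact set of smooth positive functions.
\end{lemma}
\begin{proof}
The integrand of $q^\theta$ is natural. Adding a constant to $\theta$ amounts to a volume preserving rescaling of $x_{n-1}$ and $x_n$, and changing the sign of $\theta$ amounts to exchanging them. Neither operation affects $\alpha\wedge dx_J$. The integrand is thus a polynomial in the derivatives of positive order of $\theta$ and in the jet of $\alpha$. It is even in $\theta$ and quadratic in $\alpha$, with $2p$ derivatives in each monomial.

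By~\eqref{eq:flatK}, the monomials free of $\theta$ integrate to $(\Delta^p\alpha,\alpha)$. Every other monomial has $l\geq2$ factors involving $\theta$. After integrating by parts we may assume that neither factor $\alpha$ carries more than $p$ derivatives. If these two factors carry $\ell$ derivatives in total, then for $\theta=\theta_N$ their coefficient is $\mathrm{O}(N^{2p-lp-\ell})$. This is $\mathrm{O}(N^{-1})$ unless $l=2$ and $\ell=0$.

For $l=2$ and $\ell=0$, the coefficient is $V$ times a fixed trigonometric polynomial in $Nx_1$, up to $\mathrm{O}(N^{-1})$. One integration by parts in $x_1$ shows that the oscillating part contributes $\mathrm{O}(N^{-1})\|\alpha\|_1^2$. The mean values define the matrix $w$.

To find $w_{22}$, take $V$ constant and $\alpha=dx_2$. For $\theta=s\cos x_1$ the metric $g^\theta$ is~\eqref{eq:gs} with $b_{n-1}=1$, $b_n=-1$ and the other $b_i$ equal to $0$. For $I=\{2\}\cup J$ we have $b_I=0$ and $\beta=2$, so~\eqref{eq:direct} gives $w_{22}=-2\kappa A_p/(c_p\rho)=-1$.
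\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first find a null vector for a limiting form $q_V$, and then perturb it.

On even functions $v$ of mean zero on $\R/2\pi\Z$, consider the form
\[
\int\big(|v^{(p)}|^2-2\varepsilon\cos x\,v^2\big)dx.
\]
For $\varepsilon=0$ its lowest eigenvalue is $1$, and it is simple with eigenfunction $\cos x$. We can thus fix a small $\varepsilon>0$ such that the lowest eigenvalue $t_*$ is simple, $t_*>2\varepsilon$, and the eigenfunction $v_*$ satisfies $\int v_*\cos x\,dx\neq0$. Set $V_t=t+2\varepsilon\cos x_2$, where $t$ ranges over a small compact interval centered at $t_*$ on which $V_t>0$.

Let $\mathcal X$ be the space of functions $\phi$ in the Sobolev space of order $p+1$ on $\T^2$ that are odd in $x_2$ and $2\pi/N_0$-periodic in $x_1$. The form $q_{V_t}$ does not couple distinct Fourier modes in $x_1$. Fix $N_0$ so large that $q_{V_t}(d\phi)\geq\|d\phi\|_0^2$ when $\phi\in\mathcal X$ has mean zero in $x_1$. If $\phi$ is independent of $x_1$, then $d\phi=v(x_2)dx_2$ with $v$ even and of mean zero, and
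\[
q_{V_t}(d\phi)=2\pi\int\big(|v^{(p)}|^2-V_tv^2\big)dx_2.
\]
Consequently, the infimum of $q_{V_t}(d\phi)/\|d\phi\|_0^2$ over $\mathcal X\setminus0$ equals $t_*-t$ for $t$ near $t_*$. For $t=t_*$ the null vectors are the multiples of $\alpha_*=v_*(x_2)dx_2$. Moreover,
\begin{equation}\label{eq:coupling}
q_{V_{t_*}}(\alpha_*,dx_2)=-4\pi\varepsilon\int v_*\cos x\,dx\neq0.
\end{equation}

Now let $N$ run through the multiples of $N_0$. Let $q_{N,t}$ be the form $q^{\theta_N}$ associated with $V_t$, and let $\lambda_N(t)$ be the corresponding infimum over $\mathcal X\setminus 0$. By Lemma~\ref{lem:oscillation}, for large $N$ we have a uniform estimate $q_{N,t}(\alpha)\geq c\|\alpha\|_p^2-C\|\alpha\|_0^2$ with $c>0$. Hence $\lambda_N(t)$ is attained, is continuous in $t$, and converges uniformly to $t_*-t$ near $t_*$. By the intermediate value theorem there are $t_N\to t_*$ with $\lambda_N(t_N)=0$. Let $\phi_N$ be a minimizer with $\|d\phi_N\|_0=1$. Then
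\begin{equation}\label{eq:EL}
q_{N,t_N}(d\phi_N,d\phi)=0\qquad\forall\phi\in\mathcal X.
\end{equation}
The norms $\|d\phi_N\|_p$ are bounded. Along a subsequence, $d\phi_N$ converges weakly for $\|\cdot\|_p$ and strongly in $L^2$. By Lemma~\ref{lem:oscillation} and~\eqref{eq:EL}, the limit is a nonzero multiple of $\alpha_*$. By~\eqref{eq:coupling} we can therefore fix a large $N$ such that
\begin{equation}\label{eq:nonzero}
q_{N,t_N}(d\phi_N,dx_2)\neq0.
\end{equation}
Let $g$ be the corresponding metric $g^{\theta_N}$, and set $\tilde\phi=\phi_Ndx_J$.

It remains to check that $\tilde\phi$ is a smooth null vector of $L$. Consider the compact group of isometries of $g$ generated by the translations in $x_3,\dots,x_n$, the translation by $2\pi/N_0$ in $x_1$, and the reflections in $x_2,\dots,x_n$. The forms $\phi\,dx_J$ with $\phi\in\mathcal X$ are exactly the $(m-1)$-forms of the given regularity that transform by a certain character of this group. As $L$ commutes with the group, \eqref{eq:EL} implies that $L\tilde\phi=0$ in the sense of distributions. No nonzero $(m-2)$-form transforms by this character, so $\delta\tilde\phi=0$. Thus $\Box\tilde\phi=0$, and $\tilde\phi$ is smooth by ellipticity.

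Finally, \eqref{eq:nonzero} means that $\cE_g(dx_2\wedge dx_J,d\tilde\phi)\neq0$. The second part of Lemma~\ref{lem:Hodge} completes the proof.
\end{proof}

\end{document}
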